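\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

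\title{Goldreich-Levin in every degree over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goldreich-Levin algorithm lists, in polynomial time, all linear phases that have correlation at least $\ep$ with a given bounded function. Known higher-order versions are confined to degrees two and three, and return a single phase with some loss in correlation. We prove that the full statement holds in every degree $d$ on $\F_q^n$ once the field is large enough, and we locate the threshold.

Suppose the characteristic exceeds $d\ge2$, and let $\beta\in[q^{-1/2},(d-1)q^{-1/2}]$ be the supremum of the biases of nonconstant polynomials of degree at most $d$. For $\ep\ge\beta+d/q$ we list all correlated phases in time $\poly(n,1/\ep,\log q)$. For $\ep<\beta$ there can be exponentially many.

In every characteristic, and for $q\ge 10^5d^2/\ep^4$, we give a second algorithm whose running time is $(2d/\ep)^{O(d)}$ times a polynomial in $\log q$ and the number of monomials. It thus avoids the factor $\ep^{-2^d}$ incurred by repeated differentiation. We apply it to list decoding of trace Reed-Muller codes, to decompositions into polynomial phases, and to interpolation from one noisy bit.
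\end{abstract}

\maketitle

\section{Introduction}

Many uses of Fourier analysis in computer science depend on finding the large Fourier coefficients of a function without reading all of it. The algorithm of Goldreich and Levin \cite{GL89} does this on $\F_2^n$, and Akavia, Goldwasser and Safra \cite{AGS03} extended it to all finite abelian groups. It finds \emph{every} character with correlation at least $\ep$. It loses nothing in the correlation. Its running time is polynomial in $1/\ep$ and in the length of an input. Applications to learning and to hard-core predicates rely on these three features.

Higher-order Fourier analysis replaces characters by polynomial phases, and one would like a Goldreich-Levin algorithm to go with it. Tulsiani and Wolf \cite{TW11} gave one in degree two, and Kim, Li and Tidor \cite{KLT22} gave one in degree three and raised the question of all higher degrees. Both algorithms are effective forms of inverse theorems for the Gowers norms. Each returns one phase, whose correlation may be far below $\ep$.

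Part of this weakening is forced. The product of two independent linear forms on $\F_q^n$ has bias $1/q$. So for $\ep\le1/q$, even the constant function correlates with exponentially many quadratic phases. In this paper we show that the obstruction disappears when $q$ is polynomially large in $1/\ep$, and that all three features of the linear algorithm can then be had in every degree.

We first fix notation. Let $\F=\F_q$ have characteristic $p$, and let $\psi(y)=e^{2\pi i\Tr(y)/p}$, where $\Tr\colon\F\to\F_p$ is the trace. Write $\cP_{n,d}$ for the polynomials over $\F$ in $n$ variables of total degree at most $d$. For $f\colon\F^n\to\C$ put
\[
\cor(f,P)=\bigl|\E_{x\in\F^n}f(x)\psi(-P(x))\bigr|.
\]
This is unchanged if we drop the constant term of $P$ or raise a term of $P$ to the $p$th power. We may therefore restrict to \emph{normal} polynomials, those whose monomials all have degree in $(d/p,d]$. For $p>d$ this just means $P(0)=0$. Define
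\[
\Spec_\ep(f)=\{P\in\cP_{n,d}: P\text{ is normal and }\cor(f,P)\ge\ep\}.
\]
An algorithm \emph{lists} $\Spec_\ep(f)$ if, given query access to $f$, it outputs with probability at least $1-\delta$ a set $\cL$ with $\Spec_\ep(f)\subseteq\cL\subseteq\Spec_{\ep/2}(f)$. Throughout, $0<\ep\le1$, and $f$ is called \emph{bounded} if $\|f\|_\infty\le1$.

\subsection*{The threshold for listing}
For $p>d\ge2$, let $\beta=\beta(q,d)$ be the supremum of $|\E_x\psi(P(x))|$ over nonconstant polynomials $P$ of degree at most $d$ in any number of variables. Gauss sums and Weil's bound give
\begin{equation}\label{eq:beta}
q^{-1/2}\le\beta\le(d-1)q^{-1/2}.
\end{equation}
Our main theorem says that $\beta$ is the threshold for a Goldreich-Levin theorem in degree $d$, up to an additive $d/q$.

\begin{theorem}[Goldreich-Levin down to the threshold]\label{thm:main}
Fix $d\ge2$, and let $\F_q$ be any finite field of characteristic $p>d$.
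\begin{enumerate}
\item[(i)] If $\ep\ge\beta+d/q$, then every bounded $f\colon\F_q^n\to\C$ has $|\Spec_\ep(f)|\le(2/\ep)^{O_d(1)}$, and $\Spec_\ep(f)$ can be listed in time $\poly(n,\ep^{-1},\log q,\log\delta^{-1})$. The polynomial depends only on $d$.
\item[(ii)] If $\ep<\beta$, then for all large $n$ the constant function $f=1$ has $|\Spec_\ep(f)|\ge q^{n-1}$.
\end{enumerate}
\end{theorem}

In particular, (i) applies whenever $\ep\ge d/\sqrt q$. The usual $L^2$ argument bounds the list only when $\ep^2>\beta$, so for $\ep$ below about $q^{-1/4}$ even the bound on $|\Spec_\ep(f)|$ needs a different proof. In coding terms, degree-$d$ phases are list decodable essentially up to their minimum distance, well past the Johnson bound.

\subsection*{Dependence on the degree}
Each derivative of $f$ squares the correlation. An algorithm that differentiates down to the linear case therefore works with a signal of size $\ep^{2^{d-1}}$. Our second algorithm works with a signal of size $\ep^d/d!$ instead. It applies in every characteristic, including $2$. Let $D=\binom{n+d}{d}$ be the number of monomials.

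\begin{theorem}[Goldreich-Levin uniformly in the degree]\label{thm:uniform}
Let $d\ge1$ and $q\ge10^5d^2\ep^{-4}$. Every bounded $f\colon\F_q^n\to\C$ has $|\Spec_{\ep/2}(f)|\le8/\ep^2$, and $\Spec_\ep(f)$ can be listed in time
\[
(2d/\ep)^{O(d)}\poly(D,\log q,\log\delta^{-1}).
\]
All implied constants are absolute.
\end{theorem}

For constant $\ep$ and $n\ge d^2$, this is polynomial in the time needed to write down one polynomial, however large $d$ is. In one variable the same running time is achieved with no assumption on $q$ (Theorem~\ref{thm:line}).

\subsection*{List decoding of trace Reed-Muller codes}
The functions $\Tr P$, for $P\in\cP_{n,d}$, form a code over $\F_p$. For $p=2$ it is a subcode of the binary Reed-Muller code of order $d$.

\begin{theorem}[decoding]\label{thm:decode}
Let $q\ge2\cdot10^6d^2\ep^{-4}$. Given query access to $r\colon\F_q^n\to\F_p$, one can output, in the time of Theorem~\ref{thm:uniform} and with probability at least $1-\delta$, a list containing every codeword $\Tr P$ at relative distance at most $1-1/p-\ep$ from $r$.
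\end{theorem}

We also recover a polynomial over a large prime field from a noisy version of the top bit of its values (Corollary~\ref{cor:msb}).

\subsection*{Algorithmic decomposition}
As in the linear case, having the whole list gives a decomposition in one step, with $O(\ep^{-2})$ terms and no $L^1$ error.

\begin{theorem}[decomposition]\label{thm:decomp}
Under the hypotheses and in the time of Theorem~\ref{thm:uniform}, one can output, with probability at least $1-\delta$, a decomposition
\[
f=c_1\psi(P_1)+\cdots+c_r\psi(P_r)+g
\]
with $P_i\in\cP_{n,d}$, $r\le8/\ep^2$, and $\cor(g,P)\le2\ep$ for every $P\in\cP_{n,d}$.
\end{theorem}

\subsection{Comparison to previous work}
Over $\F_2$, the quadratic algorithm of \cite{TW11} has been improved to near-optimal correlation \cite{BC25} and to polynomial dependence on $1/\ep$ \cite{ADGG26}; see also \cite{CBADG26}. In degree three, the algorithm of \cite{KLT22} returns one phase of correlation $\exp(-\text{quasi-poly}(1/\ep))$ over a fixed prime field. Much better inverse theorems are now available \cite{GP26,Mil26}. We use no inverse theorem for the Gowers norms.

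For \emph{Hamming} agreement with an $\F_q$-valued function, list decoding over large fields is classical \cite{GRS00,AS03,STV01}. Our problem differs in that a query gives only a faint hint about the value $P(x)$, and never a short list of candidates for it. We do borrow from Sudan, Trevisan and Vadhan \cite{STV01} the method of decoding along random lines with one point of advice.

That Reed-Muller codes are list decodable up to their minimum distance in the Hamming metric was proved over $\F_2$ by Gopalan, Klivans and Zuckerman \cite{GKZ08}, and over other prime fields by Bhowmick and Lovett \cite{BL18,BL15}. Theorem~\ref{thm:main} is a counterpart for phases, where the threshold is of order $q^{-1/2}$ rather than $q^{-1}$. Like \cite{BL18,BL15}, we use polynomial regularization, which goes back to Schmidt \cite{Sch85} and Green and Tao \cite{GT09}. Our proof uses it to extract a sunflower from the list.

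For $p=2$ and $n=1$ the phases form a dual BCH code. Kopparty and Saraf \cite{KS10} decoded sparse codes of this kind from high error by multiplying several queries and reducing to the Hadamard code. The binary, constant-degree case of Theorem~\ref{thm:line} belongs to that line of work. Our reduction has the same shape, and it is made exact in all fields by the Newton-identity argument of Mordell \cite{Mor32}. Kopparty \cite{Kop26} corrects a constant fraction of errors in dual BCH codes of degree up to order $\sqrt q$, in time $\poly(q)$. That result is incomparable with ours.

We state the limits of our results plainly. They do not improve on \cite{KLT22} when the field is fixed and $\ep\to0$. There listing is impossible, and the problem is to find a single polynomial. For $p\le d$ we reach only the Johnson range of Theorem~\ref{thm:uniform}. The exponent in Theorem~\ref{thm:main} comes from a regularity argument and grows very quickly with $d$.

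\medskip\noindent\textbf{Outline.} Section~\ref{sec:ideas} sketches the proofs, and Section~\ref{sec:tools} collects the tools. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform} and Theorem~\ref{thm:main} in Section~\ref{sec:threshold}. The decomposition theorem and the applications to decoding are in Sections~\ref{sec:decomp} and~\ref{sec:app}.

\section{Ideas of proof}\label{sec:ideas}

\subsection{Linearizing in one variable}
The product of a phase $\psi(\sum_jc_jt^j)$ over $d$ points is a \emph{linear} phase in the power sums of those points. By Newton's identities, we can choose the power sums first and then recover the points as the roots of a polynomial. This gives query access to a function on $\F^d$ whose Fourier coefficients are exactly the $d$th powers of the correlations we want. The linear algorithm then finds them.

\subsection{Passing to many variables}
Along the lines $z+tu$ through a fixed point, the coefficients of $P$ are polynomials in the direction $u$. For most $u$, the one-variable algorithm gives a short list containing the true coefficient vector. We now have lists of field values, so ordinary list recovery applies. Normal forms keep these polynomials of degree at most $d$ even when $p\le d$.

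\subsection{Reaching the threshold}
Suppose a huge number of polynomials correlate with $f$. By induction on their complexity, we find many that form a sunflower. Each is a function of a common core of forms together with its own petal of forms, and any two petals are almost independent given the core.

Split each phase into its average over the petal and a remainder. The remainders are almost orthogonal, so few of them can correlate with $f$. The average is the bias of a polynomial in the petal variables, so it is at most about $\beta$. This is impossible when $\ep\ge\beta+d/q$.

The resulting bound on the list does not depend on $n$. That lets us decode by exhaustive search on affine subspaces of bounded dimension.

\section{Algorithmic tools}\label{sec:tools}

The field is given explicitly, so that field operations take time $\poly(\log q)$. Operations on complex numbers have unit cost. We use the Schwartz-Zippel lemma and randomized root-finding over $\F$ without comment. Inner products and $L^2$ norms are taken with respect to the uniform probability measure.

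\begin{theorem}[linear Goldreich-Levin \cite{AGS03}]\label{thm:AGS}
Let $G=\Z_{N_1}\times\cdots\times\Z_{N_k}$. Given query access to a bounded $F\colon G\to\C$, one can output, in time $\poly(\log|G|,\tau^{-1},\log\delta^{-1})$ and with probability at least $1-\delta$, a list containing every character $\chi$ with $|\langle F,\chi\rangle|\ge\tau$.
\end{theorem}

\begin{theorem}[Weil {\cite[Theorem 5.38]{LN97}}]\label{thm:weil}
If $g\in\F[t]$ has degree $k\ge1$ and $p\nmid k$, then $|\E_t\psi(g(t))|\le(k-1)q^{-1/2}$.
\end{theorem}

This gives the upper bound in \eqref{eq:beta}: restrict $P$ to the lines in a direction where its top-degree part does not vanish. The lower bound comes from $P=x_1^2$.

\begin{lemma}[Johnson bound]\label{lem:johnson}
Let $f,\phi_1,\ldots,\phi_r$ have $L^2$ norm at most $1$, with $|\langle\phi_i,\phi_j\rangle|\le\eta$ for $i\ne j$. Then $\sum_i|\langle f,\phi_i\rangle|\le\sqrt{r+r^2\eta}$. If also $|\langle f,\phi_i\rangle|\ge\tau$ for all $i$ and $\eta\le\tau^2/2$, then $r\le2/\tau^2$.
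\end{lemma}

\begin{proof}
For suitable $|\theta_i|=1$, the sum equals $\langle f,\sum_i\theta_i\phi_i\rangle\le\|\sum_i\theta_i\phi_i\|_2\le\sqrt{r+r^2\eta}$. Under the extra hypotheses, this gives $r^2\tau^2\le r+r^2\tau^2/2$.
\end{proof}

Let
\[
J=\{1\le j\le d:p\nmid j\},\qquad K=\{k\in\Z:d/p<k\le d\}.
\]
For each $1\le i\le d$ there is exactly one $a\ge0$ with $ip^a\in K$. Since $\Tr(y^p)=\Tr(y)$, replacing each term of $P$ of degree $i\ge1$ by its $p^a$th power does not change $\Tr P$. Doing so and deleting the constant term gives the \emph{normal form} $H$ of $P$. It satisfies $\Tr P=\Tr P(0)+\Tr H$ on $\F^n$. In one variable, taking normal forms is a bijection from the polynomials $\sum_{j\in J}c_jt^j$ to the normal polynomials $\sum_{k\in K}h_kt^k$.

\begin{lemma}\label{lem:normal}
A nonzero normal $H\in\cP_{n,d}$ has $|\E_x\psi(H(x))|\le3d/\sqrt q$. For $n=1$ the bound is $(d-1)/\sqrt q$.
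\end{lemma}

\begin{proof}
For $n=1$, use the bijection above and Theorem~\ref{thm:weil}. In general, write $H=\sum_{k\in K}H_k$ with $H_k$ homogeneous of degree $k$. Then
\[
\E_x\psi(H(x))=\E_u\E_{t\ne0}\,\psi\Bigl(\sum_{k\in K}H_k(u)t^k\Bigr).
\]
All the $H_k(u)$ vanish with probability at most $d/q$. Otherwise the inner average has modulus at most $((d-1)\sqrt q+1)/(q-1)\le2d/\sqrt q$.
\end{proof}

So when $q>9d^2$, two polynomials with proportional phases have the same normal form.

Both of our algorithms first produce programs that evaluate the answer at most points. We say that a randomized program $M\colon\F^n\to\F$ \emph{nearly computes} $H$ if
\[
\Pb[M(x)\ne H(x)]\le\frac1{10(d+1)},
\]
where the probability is over a uniform $x$ and the coins of $M$.

\begin{lemma}[from programs to polynomials]\label{lem:global}
Let $q\ge d+2$ and $|\Spec_\ep(f)|\le S$. Suppose a randomized procedure outputs a list of programs, and that the procedure and each program run in time $T$. Suppose that for each $P\in\Spec_\ep(f)$, with probability at least $4/5$, one of the programs nearly computes some $H\in\cP_{n,d}$ with normal form $P$. Then $\Spec_\ep(f)$ can be listed in time $\poly(T,D,\ep^{-1},\log q,\log(S/\delta))$.
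\end{lemma}

\begin{proof}
Suppose $M$ nearly computes $H$. To find $H(x)$ at a given $x$, choose $y$ uniformly, run $M$ at $x+ay$ for $d+1$ distinct nonzero values $a$, and interpolate to $a=0$. Each query point is uniform, so this succeeds with probability at least $9/10$.

Fix distinct $a_0,\ldots,a_d\in\F$. A member of $\cP_{n,d}$ is determined by its values at the $D$ points $(a_{i_1},\ldots,a_{i_n})$ with $i_1+\cdots+i_n\le d$, by Newton interpolation. Taking a plurality of $O(\log D)$ trials at each of these points, we recover $H$ with probability at least $9/10$.

Do this for every program and record the normal forms. Each $P\in\Spec_\ep(f)$ is recorded with probability at least $1/2$, so $O(\log(S/\delta))$ independent rounds record them all with probability at least $1-\delta/2$. Finally, estimate each recorded correlation to within $\ep/4$ by sampling. Keep the polynomials whose estimate is at least $3\ep/4$.
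\end{proof}

\section{Finding correlated phases}\label{sec:uniform}

\subsection{One variable}

\begin{theorem}\label{thm:line}
For all $q$ and $d$ and every bounded $f\colon\F_q\to\C$, the set $\Spec_\ep(f)$ can be listed in time $(2d/\ep)^{O(d)}\poly(\log q,\log\delta^{-1})$.
\end{theorem}

For $a\in\F^d$, let $e_j(a)$ be the $j$th elementary symmetric function of $a_1,\ldots,a_d$, and let $s_j(a)=\sum_ia_i^j$. Newton's identities state that, for $1\le j\le d$,
\begin{equation}\label{eq:newton}
s_j=e_1s_{j-1}-e_2s_{j-2}+\cdots+(-1)^je_{j-1}s_1+(-1)^{j-1}je_j.
\end{equation}
Define $v(a)\in\F^d$ by $v(a)_j=s_j(a)$ if $p\nmid j$, and $v(a)_j=e_j(a)$ if $p\mid j$. Then set
\[
f^\sharp(v)=\sum_{a\in\F^d:\ v(a)=v}f(a_1)\cdots f(a_d).
\]

\algbox{\texttt{linearize(f,v)}:\\
\textbf{Input} query access to $f\colon\F\to\C$, and $v\in\F^d$\\
\textbf{Output} $f^\sharp(v)$
\begin{itemize}
\item For $j=1,\ldots,d$ in turn, do the following. If $p\nmid j$, set $s_j=v_j$ and solve \eqref{eq:newton} for $e_j$. If $p\mid j$, set $e_j=v_j$ and compute $s_j$ from \eqref{eq:newton}.
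\item Find the roots in $\F$ of $X^d-e_1X^{d-1}+\cdots+(-1)^de_d$. If it does not split, return $0$.
\item Otherwise let $a_1,\ldots,a_d$ be the roots, with multiplicity. Return $f(a_1)\cdots f(a_d)$ times the number of distinct orderings of the roots.
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The first step of \texttt{linearize} shows that $v(a)$ determines the $e_j(a)$, and conversely the $e_j(a)$ determine $v(a)$. So the tuples $a$ with $v(a)=v$ are exactly the orderings of the roots. Hence \texttt{linearize} is correct, and $|f^\sharp|\le d!$.

If $c\in\F^d$ is supported on $J$, then $c\cdot v(a)=\sum_i\sum_{j\in J}c_ja_i^j$. Therefore
\[
\E_{v\in\F^d}f^\sharp(v)\psi(-c\cdot v)
=\E_{a\in\F^d}\prod_{i=1}^df(a_i)\psi\Bigl(-\sum_{j\in J}c_ja_i^j\Bigr)
=\Bigl(\E_tf(t)\psi\Bigl(-\sum_{j\in J}c_jt^j\Bigr)\Bigr)^d.
\]
The additive group $\F^d$ is a power of $\Z_p$, and its characters are the maps $v\mapsto\psi(c\cdot v)$. Apply Theorem~\ref{thm:AGS} to $f^\sharp/d!$ with $\tau=\ep^d/d!$. Keep the $c$ supported on $J$, and take the normal forms of the polynomials $\sum_jc_jt^j$. This list contains $\Spec_\ep(f)$. Prune it by sampling, as in Lemma~\ref{lem:global}.
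\end{proof}

\subsection{Many variables}
For the rest of this section assume that $q\ge10^5d^2\ep^{-4}$. Put
\[
L=\lceil32/\ep^2\rceil\le33/\ep^2,\qquad N=8dL\le q,
\]
and fix distinct $t_1,\ldots,t_N\in\F$.

For $z,u\in\F^n$, let $\Lambda_z(u)\subseteq\F^K$ be the set of coefficient vectors returned by Theorem~\ref{thm:line} for the function $t\mapsto f(z+tu)$, with threshold $\ep/2$ and failure probability $1/q$. A successful run returns only polynomials with correlation at least $\ep/4$. There are at most $L$ of these, by Lemmas~\ref{lem:johnson} and~\ref{lem:normal}. If a run returns more than $L$ vectors, we replace its output by the empty set.

\algbox{\texttt{eval-by-lines(z,$u_0$,$h_0$,x)}:\\
\textbf{Input} advice $z,u_0\in\F^n$ and $h_0\in\F^K$, and a point $x\in\F^n$\\
\textbf{Output} an element of $\F$
\begin{itemize}
\item Put $w=x-z$. Choose $\sigma\in\F\setminus\{0\}$ uniformly, and put $v=(u_0-w)/\sigma$.
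\item Compute $\Lambda_i=\Lambda_z(w+t_iv)$ for $1\le i\le N$.
\item Find all \emph{candidates}. These are the polynomial maps $G\colon\F\to\F^K$ of degree at most $d$ such that $G(t_i)\in\Lambda_i$ for at least $N/2$ values of $i$.
\item If exactly one candidate has $G(\sigma)=h_0$, return $\sum_{k\in K}G(0)_k$. Otherwise return $0$.
\end{itemize}}

\begin{lemma}\label{lem:candidates}
There are fewer than $4L$ candidates, and they can be found in time $(2d/\ep)^{O(d)}\poly(\log q)$.
\end{lemma}

\begin{proof}
There are at most $NL$ pairs $(i,h)$ with $h\in\Lambda_i$. Each candidate passes through at least $N/2$ of them, and two candidates share at most $d$. If there were $4L$ candidates, inclusion-exclusion would give
\[
NL\ge4L\cdot\frac N2-\binom{4L}2d>2NL-8L^2d=NL,
\]
which is absurd. Since $N/2\ge d+1$, every candidate is found by interpolating through some $d+1$ of the pairs.
\end{proof}

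\begin{proposition}\label{prop:lines}
Choose $z,u_0$ uniformly, and form the programs \texttt{eval-by-lines}$(z,u_0,h_0,\cdot)$ for $h_0\in\Lambda_z(u_0)$. For each $P\in\Spec_\ep(f)$, with probability at least $4/5$, one of these programs nearly computes a polynomial with normal form $P$.
\end{proposition}

\begin{proof}
Let $H=\sum_{k\in K}H_k$ be the normal form of $u\mapsto P(z+u)$, split into homogeneous parts. Put $\bH(u)=(H_k(u))_{k\in K}$. Then
\[
\psi(P(z+tu))=\psi(P(z))\,\psi\Bigl(\sum_{k\in K}H_k(u)t^k\Bigr).
\]
The polynomial $x\mapsto H(x-z)$ has phase proportional to $\psi(P)$, so its normal form is $P$. We show that it is nearly computed when $h_0=\bH(u_0)$.

For uniform $z$ and $u$, the $q$ points $z+tu$ are uniform and pairwise independent. By Chebyshev's inequality, the average of $f\psi(-P)$ over these points has modulus at least $\ep/2$, except with probability $4/(q\ep^2)$. Allowing for a failed run, we get
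\begin{equation}\label{eq:miss}
\Pb[\bH(u)\notin\Lambda_z(u)]\le\frac4{q\ep^2}+\frac1q\le\frac5{q\ep^2}.
\end{equation}

Now let $z,u_0,x$ be uniform and independent, and take $h_0=\bH(u_0)$. Then $z,w,v,\sigma$ are independent, and the first three are uniform. Put $G^*(t)=\bH(w+tv)$. This map has degree at most $d$, and it satisfies $G^*(\sigma)=h_0$ and $\sum_kG^*(0)_k=H(x-z)$.

Each $w+t_iv$ is uniform and independent of $z$. By \eqref{eq:miss} and Markov's inequality, $G^*$ fails to be a candidate with probability at most $10/(q\ep^2)$. The map $G^*$ and the set of candidates are jointly independent of $\sigma$. So some other candidate agrees with $G^*$ at $\sigma$ with probability at most $4Ld/(q-1)\le264d/(q\ep^2)$. The total probability of error is therefore at most
\[
\frac{274d}{q\ep^2}\le\frac1{100(d+1)}.
\]

By Markov's inequality, for at least $9/10$ of the pairs $(z,u_0)$, the program with $h_0=\bH(u_0)$ nearly computes $H(x-z)$. By \eqref{eq:miss}, this $h_0$ lies in $\Lambda_z(u_0)$ with probability at least $9/10$.
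\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:normal}, the phases of distinct normal polynomials have inner product of modulus at most $3d/\sqrt q\le\ep^2/100$. So Lemma~\ref{lem:johnson} gives $|\Spec_{\ep/2}(f)|\le8/\ep^2$.

By Theorem~\ref{thm:line} and Lemma~\ref{lem:candidates}, the programs of Proposition~\ref{prop:lines} can be produced and run in time $(2d/\ep)^{O(d)}\poly(n,\log q)$. Now apply Lemma~\ref{lem:global}.
\end{proof}

\section{Beyond the Johnson bound}\label{sec:threshold}

In this section $p>d\ge2$, so that $q\ge3$. Constants may depend on $d$, but never on $q$ or $n$. The main step is the following bound.

\begin{theorem}[list size]\label{thm:size}
There is $B=B(d)$ such that, for every $n$, every bounded $f\colon\F^n\to\C$ and every $\ep\ge\beta+(d-\frac12)/q$, we have $|\Spec_\ep(f)|\le q^B$.
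\end{theorem}

\subsection{Regular lists of forms}
A \emph{form} is a homogeneous polynomial with an assigned degree between $1$ and $d$. The zero polynomial is allowed in each degree.

\begin{definition}
The \emph{strength} of a form $g$ is the least $r$ such that $g=\sum_{i=1}^ra_ib_i$, where the $a_i$ and $b_i$ are forms with $\deg a_i+\deg b_i=\deg g$. Thus $0$ has strength $0$, and a nonzero linear form has infinite strength. A finite list of forms is \emph{$R$-regular} if every nontrivial linear combination of members of a common degree has strength greater than $R$.

The \emph{type} of a list is $\tau=(\tau_d,\ldots,\tau_1)$, where $\tau_k$ is the number of members of degree $k$. We write $|\tau|=\sum_k\tau_k$. Types are well-ordered lexicographically.
\end{definition}

Write $\F[\cA]$ for the algebra generated by a list $\cA$. Taking homogeneous components shows that every $P\in\F[\cA]$ of degree at most $d$ equals $\Gamma(\cA)$ for some polynomial $\Gamma$ of degree at most $d$.

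We will repeatedly use the following \emph{reduction step}. Suppose a linear combination of forms of one degree equals $\sum_{i\le R}a_ib_i$, and that the form $g$ has a nonzero coefficient in it. Then we may replace $g$ by the at most $2R$ forms $a_i,b_i$. They have lower degree than $g$, and the generated algebra does not shrink.

\begin{lemma}[regularization]\label{lem:reg}
For every function $R\colon\mathbb N\to\mathbb N$ and every $m$, there is $M$ with the following property. For every list $\cA$ of at most $m$ forms, there is an $R(|\cB|)$-regular list $\cB$ with $|\cB|\le M$ and $\F[\cA]\subseteq\F[\cB]$.
\end{lemma}

\begin{proof}
We find a bound for each type, by induction on the type. If $\cA$ is not $R(|\cA|)$-regular, a reduction step gives a list of smaller type with at most $|\cA|+2R(|\cA|)$ members. Only finitely many types can arise in this way, and we take the largest of their bounds.
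\end{proof}

For a $k$-linear form $T$ over $\F$, the \emph{analytic rank} is $-\log_q\E\,\psi(T)$. The \emph{partition rank} is the least number of terms in an expression of $T$ as a sum of products of two multilinear forms in complementary nonempty sets of arguments. We need the following result.

\begin{theorem}[{\cite{MZ22,CY26}}]\label{thm:rank}
For every $k\ge2$ and $A$ there is $R$ such that, over every finite field, a $k$-linear form of analytic rank at most $A$ has partition rank at most $R$.
\end{theorem}

\begin{lemma}[equidistribution]\label{lem:equi}
There is a nondecreasing function $R_0$ with the following property. If a list $\cA$ of $m$ forms is $R_0(m+s)$-regular, then for every $\Phi\colon\F^m\to\C$,
\[
\bigl|\E_{x\in\F^n}\Phi(\cA(x))-\E_{y\in\F^m}\Phi(y)\bigr|\le q^{-s}\|\Phi\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $P$ have degree $k\in[1,d]$ and top-degree part $P_k$, and suppose that $|\E\,\psi(P)|>q^{-u}$. Then $k\ge2$. The $k$-fold additive derivative of $P$ is a $k$-linear form $T$ with $T(x,\ldots,x)=k!\,P_k(x)$. Repeated Cauchy-Schwarz gives $|\E\,\psi(P)|^{2^k}\le\E\,\psi(T)$, so $T$ has analytic rank at most $2^du$. Since $k!\ne0$ in $\F$, Theorem~\ref{thm:rank} bounds the strength of $P_k$ by some $R_0(u)$. We may take $R_0$ nondecreasing.

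If $\cA$ is $R_0(m+s)$-regular, then every nontrivial linear combination of its members has a top-degree part of strength greater than $R_0(m+s)$. So the combination has bias at most $q^{-m-s}$. Now expand $\Phi$ in the $q^m$ characters of $\F^m$.
\end{proof}

\subsection{The sunflower argument}
Fix $f$ and $\ep$ as in Theorem~\ref{thm:size}. For a list $\cB$ and a type $\tau$, let
\[
S(\cB,\tau)=\{P\in\Spec_\ep(f):P\in\F[\cB,\cQ]\text{ for some list $\cQ$ of type $\tau$}\}.
\]
A normal polynomial is the sum of its $d$ homogeneous components, so $\Spec_\ep(f)=S(\emptyset,(1,\ldots,1))$. Theorem~\ref{thm:size} therefore follows from the next proposition.

\begin{proposition}\label{prop:sunflower}
For every type $\tau$ and every $m$ there is $B(\tau,m)$, depending otherwise only on $d$, such that $|S(\cB,\tau)|\le q^{B(\tau,m)}$ for every list $\cB$ of at most $m$ forms.
\end{proposition}

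\begin{proof}
We induct on $\tau$, proving the statement for all $m$ at once. If $\tau=0$, then $S(\cB,\tau)\subseteq\F[\cB]\cap\cP_{n,d}$, which has at most $q^{\binom{m+d}d}$ elements. So suppose $t=|\tau|\ge1$.

Enlarging $\F[\cB]$ can only enlarge $S(\cB,\tau)$. By Lemma~\ref{lem:reg} we may thus assume that $\cB$ is $R$-regular, where
\[
R=R_0(|\cB|+2t+10)
\]
and $|\cB|\le M$ for some $M=M(m,t)$. For each $P\in S(\cB,\tau)$, fix a list $\cQ_P$ of type $\tau$ with $P\in\F[\cB,\cQ_P]$.

\smallskip\noindent\emph{Step 1: few polynomials are reducible.}
Let $\cA$ be a list that contains $\cB$ and has at most $M+t$ members. Call $P$ \emph{reducible over $\cA$} if some linear combination of members of $\cA$ and $\cQ_P$ of a common degree, with a nonzero coefficient on a member of $\cQ_P$, has strength at most $R$.

In that case a reduction step applied to that member shows that $P\in S(\cA,\tau')$ for some $\tau'<\tau$ with $|\tau'|\le t+2R$. The number of such $\tau'$ is bounded in terms of $m$ and $t$. So by induction there is $B'=B'(\tau,m)$ such that, for each $\cA$, at most $q^{B'}$ polynomials are reducible over $\cA$. Increase $B'$ so that also $|\F[\cB]\cap\cP_{n,d}|\le q^{B'}$.

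\smallskip\noindent\emph{Step 2: choosing the petals.}
We claim that $|S(\cB,\tau)|\le q^{B'+8}$. Suppose not, and put $r=q^7$. Choose $P_1,\ldots,P_r\in S(\cB,\tau)$ one at a time, writing $\cQ_j=\cQ_{P_j}$, subject to three conditions:
\begin{itemize}
\item $P_j\notin\F[\cB]$;
\item $P_j$ is not reducible over $\cB$;
\item $P_j$ is not reducible over $(\cB,\cQ_i)$ for any $i<j$.
\end{itemize}
At most $(r+1)q^{B'}\le q^{B'+8}$ polynomials are excluded at each stage, so this is possible.

For $i<j$, the list $(\cB,\cQ_i,\cQ_j)$ is $R$-regular. Indeed, a combination that involves $\cQ_j$ has strength greater than $R$ by the choice of $P_j$. One that involves $\cQ_i$ but not $\cQ_j$ does by the choice of $P_i$. One that involves neither does because $\cB$ is $R$-regular. So Lemma~\ref{lem:equi} applies to this list with $s=10$.

\smallskip\noindent\emph{Step 3: averaging over a petal.}
Write $P_i=\Gamma_i(\cB,\cQ_i)$, where $\Gamma_i(b,y)$ has degree at most $d$. Define
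\[
g_i(b)=\E_{y\in\F^t}\psi(\Gamma_i(b,y)),\qquad \rho_i(x)=\psi(P_i(x))-g_i(\cB(x)).
\]
Since $P_i\notin\F[\cB]$, some nonconstant monomial in $y$ has a nonzero coefficient in $\Gamma_i$. This coefficient is a polynomial in $b$ of degree at most $d-1$. So $\Gamma_i(b,\cdot)$ is nonconstant for all but a fraction $(d-1)/q$ of the $b$, and for those $b$ where it is nonconstant, $|g_i(b)|\le\beta$. By Lemma~\ref{lem:equi},
\[
\E_x|g_i(\cB(x))|\le\beta+\frac{d-1}q+q^{-10}.
\]
Since $f$ is bounded and $\cor(f,P_i)\ge\beta+(d-\frac12)/q$, it follows that
\begin{equation}\label{eq:rho1}
|\langle f,\rho_i\rangle|\ge\frac1{2q}-q^{-10}\ge\frac1{4q}.
\end{equation}

\smallskip\noindent\emph{Step 4: the remainders are almost orthogonal.}
For $i\ne j$, the function
\[
\Phi(b,y,y')=\bigl(\psi(\Gamma_i(b,y))-g_i(b)\bigr)\overline{\bigl(\psi(\Gamma_j(b,y'))-g_j(b)\bigr)}
\]
has mean zero and is bounded by $4$. So Lemma~\ref{lem:equi} gives
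\begin{equation}\label{eq:rho2}
|\langle\rho_i,\rho_j\rangle|\le4q^{-10}.
\end{equation}
Apply Lemma~\ref{lem:johnson} to the functions $\rho_i/2$. By \eqref{eq:rho1} and \eqref{eq:rho2}, their correlations with $f$ are at least $1/(8q)$, and their pairwise inner products are at most $q^{-10}\le1/(128q^2)$. Hence $r\le128q^2$. This contradicts $r=q^7$, since $q\ge3$.
\end{proof}

\subsection{Decoding on subspaces of bounded dimension}
Let $\ep\ge\beta+d/q$, and put $\ep_0=\ep-1/(2q)$. Take an integer $B$ as in Theorem~\ref{thm:size}, and set $m=B+20$.

\algbox{\texttt{eval-by-flats(z,$u_1,\ldots,u_m$,W,x)}:\\
\textbf{Input} advice $z,u_1,\ldots,u_m\in\F^n$ and $W\in\cP_{m,d}$, and a point $x\in\F^n$\\
\textbf{Output} an element of $\F$
\begin{itemize}
\item Define $A\colon\F^m\times\F\to\F^n$ by $A(y,s)=z+y_1u_1+\cdots+y_mu_m+s(x-z)$.
\item Query $f$ on the image of $A$, and compute $\Spec_{\ep_0}(f\circ A)$ by exhaustive search.
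\item If exactly one $G$ in this set satisfies $G(y,0)=W(y)$ identically, return $G(0,1)$. Otherwise return $0$.
\end{itemize}}

This takes time $q^{O_d(1)}\poly(n)$, and there are $q^{O_d(1)}$ choices of $W$.

\begin{proposition}\label{prop:flats}
Let $P\in\Spec_\ep(f)$, and choose $z,u_1,\ldots,u_m$ uniformly. With probability at least $9/10$, the program \texttt{eval-by-flats} with $W(y)=P(z+\sum_iy_iu_i)-P(z)$ nearly computes $P-P(z)$.
\end{proposition}

\begin{proof}
Let $x$ be uniform too. Then $A$ is a uniformly random affine map $\F^{m+1}\to\F^n$. Put $G^*=P\circ A-P(z)$, so that $G^*(y,0)=W(y)$ and $G^*(0,1)=P(x)-P(z)$. The values of $A$ are uniform and pairwise independent. By Chebyshev's inequality,
\[
\Pb[G^*\notin\Spec_{\ep_0}(f\circ A)]\le4q^2\cdot q^{-m-1}.
\]

The only other source of error is a polynomial $G\ne G^*$ in $\Spec_{\ep_0}(f\circ A)$ such that $G-G^*$ is constant on the hyperplane $s=0$. Composing $A$ with a random invertible affine map of $\F^{m+1}$ does not change its distribution. It transforms $G^*$ and the members of the spectrum by the same substitution, up to additive constants. So we may compute the probability of this event with a uniformly random affine hyperplane, independent of $A$, in place of $s=0$.

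A nonconstant polynomial $U$ of degree at most $d<q$ is constant on at most $q$ hyperplanes. This is clear if these hyperplanes are all parallel. If two of them are not parallel, then each of the others meets one of the two, so $U$ takes the same value $c$ on all of them. Their equations then all divide $U-c$, and so there are at most $d$ of them.

There are at least $q^{m+1}$ hyperplanes, and by Theorem~\ref{thm:size} there are at most $q^B$ choices of $G$. So this event has probability at most $q^{B-m}$. The total probability of error is at most
\[
4q^{1-m}+q^{B-m}\le5q^{-19}\le\frac1{100(d+1)},
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $q\ge10^5d^2\ep^{-4}$, apply Theorem~\ref{thm:uniform}. Otherwise $q\le(2/\ep)^{O_d(1)}$, and Theorem~\ref{thm:size} gives the bound on $|\Spec_\ep(f)|$. From $1\ge\ep\ge q^{-1/2}+d/q$ we get $q\ge d+2$. So we may apply Lemma~\ref{lem:global} to the programs of Proposition~\ref{prop:flats}, one for each $W$.

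(ii) Choose a nonconstant normal $P$ of bias at least $\ep$, in $k$ variables say, and regard it as a polynomial in $n>k$ variables. Let
\[
V=\{h\in\F^n:P(x+h)=P(x)\text{ for all }x\}.
\]
This is an additive subgroup. It is closed under scalars, because for $h\in V$ the polynomial $\lambda\mapsto P(x+\lambda h)-P(x)$ has degree less than $p$ and vanishes on $\F_p$. Also $0\ne V\ne\F^n$.

The polynomials $P\circ A$ with $A\in\mathrm{GL}_n(\F)$ all lie in $\Spec_\ep(1)$. Their subspaces of periods range over all subspaces of dimension $\dim V$, and there are at least $q^{n-1}$ of those.
\end{proof}

\section{Arithmetic decomposition theorem}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $P_1,\ldots,P_r$ be the output of Theorem~\ref{thm:uniform}, so that $r\le8/\ep^2$. By sampling, find $c_i$ within $\ep/10$ of $\langle f,\psi(P_i)\rangle$, and set $g=f-\sum_ic_i\psi(P_i)$.

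Phases of distinct normal polynomials have inner product at most $\eta=\ep^2/100$ in modulus. By Lemma~\ref{lem:johnson},
\[
\sum_i|c_i|\le\sqrt{r+r^2\eta}+\frac{r\ep}{10}\le\frac5\ep .
\]
It is enough to bound $\cor(g,P)$ for normal $P$. If $P$ is not in the list, then $\cor(g,P)\le\ep+5\eta/\ep\le2\ep$. If $P=P_j$, then $\cor(g,P)\le\ep/10+5\eta/\ep\le2\ep$.
\end{proof}

\section{Application to decoding}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
Let $\omega=e^{2\pi i/p}$. Every codeword has the form $\Tr H+c$, with $H$ normal and $c\in\F_p$. Suppose it agrees with $r$ on at least a fraction $1/p+\ep$ of the points. That fraction equals
\[
\E_{a\in\F_p}\,\omega^{-ac}\,\E_x\,\omega^{ar(x)}\psi(-aH(x)),
\]
and the term $a=0$ contributes $1/p$. So at least a fraction $\ep/2$ of the $a\in\F_p$ are nonzero and satisfy $aH\in\Spec_{\ep/2}(\omega^{ar})$.

Theorem~\ref{thm:uniform} applies with $\ep/2$ in place of $\ep$, so each of these spectra has at most $32/\ep^2$ members. By double counting, at most $64/\ep^3$ polynomials $H$ can occur. Choose $O(\ep^{-1}\log(2/\ep\delta))$ values of $a$ at random. For each nonzero one, list $\Spec_{\ep/2}(\omega^{ar})$ and divide its members by $a$. With probability at least $1-\delta/2$, this finds every such $H$.

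Finally, $r-\Tr H$ takes the value $c$ on at least a fraction $\ep$ of the points. So $O(\ep^{-1}\log(2/\ep\delta))$ random samples of $r-\Tr H$, for each $H$ found, contain all the required values $c$ with probability at least $1-\delta/2$.
\end{proof}

At the other extreme, let $q=p$ be a large prime. Define $h\colon\F_p\to\{\pm1\}$ by $h(y)=1$ for $0\le y<p/2$ and $h(y)=-1$ otherwise.

\begin{corollary}[interpolation from one noisy bit]\label{cor:msb}
Put $M=\lceil32d/\ep^2\rceil$ and $\gamma=\ep/(4+4\ln M)$, and let $p\ge10^5d^2\gamma^{-4}$. Given query access to $f\colon\F_p^n\to\{\pm1\}$, one can output, in time $(2d/\ep)^{O(d)}\poly(D,\log p,\log\delta^{-1})$ and with probability at least $1-\delta$, a list containing $P-P(0)$ for every nonconstant $P\in\cP_{n,d}$ with $\E_xf(x)h(P(x))\ge\ep$.
\end{corollary}

\begin{proof}
Summing a geometric series gives $\widehat h(0)=1/p$, and $|\widehat h(\lambda)|\le1/|\lambda|$ for $0<|\lambda|<p/2$. Let $h'$ be the part of the Fourier expansion of $h$ with $|\lambda|>M$. Since $P$ takes each value with probability at most $d/p$,
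\[
\E_x|h'(P(x))|^2\le d\|h'\|_2^2\le\frac{2d}M\le\frac{\ep^2}{16}.
\]
Hence
\[
\sum_{0<|\lambda|\le M}\frac{\cor(f,\lambda P)}{|\lambda|}\ge\ep-\frac\ep4-\frac1p\ge\frac\ep2 .
\]
So $\cor(f,\lambda P)\ge\gamma$ for some $0<|\lambda|\le M$. List $\Spec_\gamma(f)$ by Theorem~\ref{thm:uniform}, and divide each member by each such $\lambda$.
\end{proof}

\end{document}
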